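# Griffiths–Yukawa kernels and rational degenerations in flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr and Robles gave a sufficient condition for the kernel of the Griffiths–Yukawa coupling to be the variety of horizontal lines through a point of $G/P$. They also built rational nilpotent cones from strongly orthogonal roots. We replace the first result by a classification, for every simple group, parabolic subgroup and representation. For irreducible representations we also decide when the equality is scheme-theoretic. We extend the second result to all horizontal $\mathrm{SL}_2$-orbits in any number of variables, and hence to all polarizable boundary orbits. We give the exact criterion for an arbitrary $\mathbb Q$-form, and show that the extension to general nilpotent orbits fails already in two variables.

## 1. Introduction

A Mumford–Tate domain $D$ is an open $G_{\mathbb R}$-orbit in a flag variety $\check D=G/P$. Kerr and Robles [KR] related

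- the Griffiths–Yukawa coupling of a variation of Hodge structure to the lines on $\check D$, and
- its possible degenerations to the $G_{\mathbb R}$-orbits in the boundary of $D$.

The purpose of this paper is to find the exact range of their theorems on these two subjects. Both problems are treated by means of standard triples.

### Lines and the Griffiths–Yukawa coupling

Let $\mathcal C_o$ be the variety of horizontal lines through $o\in\check D$. Given a Hodge representation $U$, let $\mathcal Y_U$ be the set of horizontal directions in which its coupling vanishes.

Sheng and Zuo [SZ] computed $\mathcal Y_U$ for the Calabi–Yau variations over Hermitian symmetric domains. Kerr and Robles [KR, §3.5] showed that a nonempty $\mathcal Y_U$ contains $\mathcal C_o$. They proved equality when $\check D$ is a minimally embedded adjoint variety, $U$ has level two, and the Levi algebra acts faithfully on the top Hodge summand.

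We remove all three hypotheses. Theorem 3.1 expresses $\mathcal Y_U$ in terms of weighted Dynkin diagrams. **Theorem 3.2 lists all cases in which $\mathcal Y_U$ is empty or equal to $\mathcal C_o$, for $G$ simple.** Theorem 3.3 determines, for irreducible $U$, when the coupling defines $\mathcal C_o$ as a scheme.

In particular, on every fundamental adjoint variety $\mathcal C_o$ is a Griffiths–Yukawa kernel. For $E_8$, which has no representation of level two, one takes the level four representation of dimension $3875$. On $F_4/P_4$, equality holds for every nontrivial irreducible representation.

*Running Example.* Let $\check D=G_2/B$ and $U=\mathbb C^7$, with Hodge numbers $(1,\dots,1)$. The coupling is a nonzero multiple of $\xi_1^4\xi_2^2$. Its kernel is the two-point set $\mathcal C_o$, with a nonreduced structure.

### Polarized orbits

The construction of [KR, §4.8] starts from a particular rational form of $G$, the Mumford–Tate–Chevalley form, and a set of strongly orthogonal roots of degree one. It produces a chain of rational nilpotent cones, with $\mathbb Q$-split limiting mixed Hodge structures.

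Over $\mathbb R$, Robles [Ro] then classified all horizontal $\mathrm{SL}_2$'s. Kerr, Pearlstein and Robles [KPR] showed that their conjugacy classes correspond bijectively to the polarizable orbits, and that commuting pairs realize all polarized relations. Over $\mathbb Q$, Kerr and Pearlstein [KP, §5.2] proved that a polarizable orbit is reached by a rational one-variable nilpotent orbit exactly when its weight filtration is conjugate to a rational one.

**Theorem 4.1 obtains the conclusion of Kerr and Robles for every horizontal $\mathrm{SL}_2^n$, up to conjugation.** Theorem 4.2 gives the criterion for an arbitrary rational form. For $n=1$ it is essentially the theorem of [KP].

*Running Example.* On $G_2/B$ the only roots of degree one are the two simple roots, and they are not orthogonal. The Hodge–Tate degeneration is therefore missed by the construction of [KR]. It is covered by Theorem 4.1.

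One would like every real nilpotent cone to have a rational counterpart with the same polarizable orbit on each face. Theorem 4.3 shows that this is false for a two-dimensional cone with Hodge numbers $(1,2,2,2,2,1)$. We do not classify the general cones that have such a counterpart.

## 2. Preliminaries

### 2.1. Flag varieties and lines

Let $G$ be a connected complex semisimple group, and let $P$ be a parabolic subgroup containing no simple factor. Fix Cartan and Borel subalgebras $\mathfrak h\subset\mathfrak b\subset\mathfrak p$. The simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\omega_j$ and coordinates $\varepsilon_k$ are those of [Bo]. We take $r\ge3$ for $B_r$, $r\ge2$ for $C_r$, and $r\ge4$ for $D_r$.

Write $x^\alpha$ for a root vector, $\mathsf H^\alpha$ for the coroot, and $\{\mathsf S^i\}$ for the basis of $\mathfrak h$ dual to the simple roots. With $w_0$ the longest element of the Weyl group, set
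$$I=\{i\mid x^{-\alpha_i}\notin\mathfrak p\},\qquad \mathsf E=\sum_{i\in I}\mathsf S^i,\qquad \mathsf E^*=-w_0\mathsf E .$$
Let $\mathfrak g=\bigoplus\mathfrak g^p$ be the $\mathsf E$-eigenspace decomposition, and let $G^0$ be the centralizer of $\mathsf E$.

The horizontal tangent space is a sum $\mathfrak g^{-1}=\bigoplus_{i\in I}\mathfrak g_i^{-1}$ of irreducible $G^0$-modules, with highest weight vectors $x^{-\alpha_i}$. By Landsberg and Manivel [LM, §4], $\mathcal C_o$ is the disjoint union of the closed orbits $G^0[x^{-\alpha_i}]\subset\mathbb P\mathfrak g_i^{-1}$. If $v$ is a highest weight vector of weight $\sum_{i\in I}\omega_i$, then by [KR, §3.6]
$$[\xi]\in\mathcal C_o\iff \xi^2v=0. \tag{2.1}$$
We call such a vector $\xi$ a *line*.

### 2.2. Standard triples

A standard triple $\{N^+,Y,N\}$ satisfies $[Y,N^+]=2N^+$, $[Y,N]=-2N$ and $[N^+,N]=Y$. Every nonzero nilpotent $\xi$ belongs to a triple $\{\xi^+,Y,\xi\}$. The dominant conjugate $\mathsf H_\xi\in\mathfrak h$ of $Y$ is the weighted Dynkin diagram of $\xi$; see [CM].

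Let $U_\lambda$ be the irreducible module of highest weight $\lambda$. The largest eigenvalue of $Y$ on it is $\lambda(\mathsf H_\xi)$, so
$$\max\{k\mid \xi^k\ne0\text{ on }U_\lambda\}=\lambda(\mathsf H_\xi). \tag{2.2}$$
If $\xi\in\mathfrak g^{-1}$, the triple may be chosen with $\xi^+\in\mathfrak g^1$ and $Y\in\mathfrak g^0$. After conjugation by $G^0$ we then have $Y\in\mathfrak h$.

### 2.3. Horizontal $\mathrm{SL}_2$'s

Let $G_{\mathbb R}$ be a connected real form, and let $D=G_{\mathbb R}/R$ be a Mumford–Tate domain with base point $o$. Thus $R$ is compact, $\mathfrak h$ is the complexified Lie algebra $\mathfrak t$ of a maximal torus of $R$, and $\theta=(-1)^{\operatorname{ad}\mathsf E}$ is a Cartan involution. We identify the points of $D$ with the $G_{\mathbb R}$-conjugates of $\mathsf E$. Put $\mathbf i=\sqrt{-1}$.

A *horizontal $\mathrm{SL}_2^n$* consists of a point $\mathsf E_0\in D$ and commuting standard triples $\{N_k^+,Y_k,N_k\}\subset\mathfrak g_{\mathbb R}$, $1\le k\le n$, all centralized by
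$$Z=\mathsf E_0-\tfrac12\sum_k\mathbf i(N_k-N_k^+).$$
The Cayley transforms in the first $j$ factors carry $\mathsf E_0$ to
$$\mathsf E_j=Z+\tfrac12\sum_{k\le j}Y_k+\tfrac12\sum_{k>j}\mathbf i(N_k-N_k^+).$$
Let $o_j\in\check D$ be the filtration defined by $\mathsf E_j$. Let $\mathcal O_j=G_{\mathbb R}\cdot o_j$, and let $\sigma_j$ be the cone spanned by $N_1,\dots,N_j$.

The $\mathrm{SL}_2(\mathbb C)^n$-orbit of $o_0$ is a product of projective lines, in which the product of the upper half planes lies in $D$. Hence $\exp(\sum_{k\le j}z_kN_k)\,o_j\in D$ when all $\operatorname{Im}z_k>0$. Since $[\mathsf E_j,N_k]=-N_k$ for $k\le j$, this is a nilpotent orbit. Its limiting mixed Hodge structure is split by
$$\mathsf E_j+\overline{\mathsf E}_j=Y_1+\dots+Y_j. \tag{2.3}$$

## 3. Griffiths–Yukawa kernels and lines on $G/P$

### 3.1. The kernel

Let $U$ be a finite-dimensional $\mathfrak g$-module on which the largest and smallest eigenvalues of $\mathsf E$ differ by an integer $m>0$, the *level*. Let $U^+$ and $U^-$ be the corresponding eigenspaces. The coupling and its kernel are
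$$\Psi_U(\xi)=\xi^m:U^+\to U^-,\qquad \mathcal Y_U=\{[\xi]\in\mathbb P\mathfrak g^{-1}\mid\Psi_U(\xi)=0\}.$$

For $U=U_\lambda$ we write $\Psi_\lambda$ and $\mathcal Y_\lambda$. The level is then $m(\lambda)=\lambda(\mathsf E+\mathsf E^*)$. For $\lambda=\omega_j$ we write $\mathcal Y_j$ and $m_j$. Let $\operatorname{supp}\lambda$ be the set of $j$ for which $\omega_j$ occurs in $\lambda$.

Call a highest weight $\lambda$ of $U$ *active* if $m(\lambda)=m$. Only these contribute to the coupling, so
$$\mathcal Y_U=\bigcap_{\lambda\text{ active}}\mathcal Y_\lambda. \tag{3.1}$$
We assume that $U$ has an active weight, since otherwise $\Psi_U=0$.

**Theorem 3.1.** *We have $[\xi]\notin\mathcal Y_\lambda$ if and only if $\omega_j(\mathsf H_\xi)=m_j$ for every $j\in\operatorname{supp}\lambda$. In particular,*
$$\mathcal Y_\lambda=\bigcup_{j\in\operatorname{supp}\lambda}\mathcal Y_j .$$

*Proof.* The operator $\xi$ lowers $\mathsf E$-eigenvalues by one. So (2.2) gives $\omega_j(\mathsf H_\xi)\le m_j$ for all $j$. For the same reason, $\xi^{m(\lambda)}$ kills every eigenspace of $U_\lambda$ other than $U_\lambda^+$. By (2.2), $\Psi_\lambda(\xi)\neq0$ if and only if $\lambda(\mathsf H_\xi)=m(\lambda)$. Both sides are linear in $\lambda$, and the theorem follows. ∎

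### 3.2. The classification

Let $G$ be simple, and define
$$J_0=\{j\mid\mathcal Y_j=\emptyset\},\qquad J_1=\{j\mid\mathcal Y_j=\mathcal C_o\}.$$

**Theorem 3.2.** (a) *Up to diagram automorphisms, $J_0$ and $J_1$ are given by Table 1. Both are empty for every pair $(G,I)$ not listed.*

(b) *$\mathcal Y_U=\emptyset$ if and only if some active weight has support in $J_0$.*

(c) *Suppose $\mathcal Y_U\ne\emptyset$. Then $\mathcal Y_U=\mathcal C_o$ if and only if one of the following holds.*

1. *Some active weight has support in $J_0\cup J_1$.*
2. *$\check D=\mathrm{OG}(2,\mathbb C^n)$ with $n\ge9$, one active weight is a multiple of $\omega_1$, and another has support in $\{4,\dots,r\}$.*
3. *$\check D=\mathrm{OG}(2,\mathbb C^8)$, and multiples of each of $\omega_1,\omega_3,\omega_4$ are active.*

**Theorem 3.3.** *Suppose $\mathcal Y_\lambda=\mathcal C_o\ne\mathbb P\mathfrak g^{-1}$. The matrix entries of $\Psi_\lambda$ define the reduced scheme $\mathcal C_o$ if and only if $\lambda=\omega_j+\lambda'$, where $j$ lies in the set $J_{\rm red}$ of Table 1 and $\operatorname{supp}\lambda'\subset J_0$.*

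**Table 1.** A dagger marks the pairs with $\mathcal C_o=\mathbb P\mathfrak g^{-1}$.

| $G$ | $I$ | $J_0$ | $J_1$ | $J_{\rm red}$ |
|---|---|---|---|---|
| $A_r$ | $1$ † | all | – | |
| $A_r$, $r\ge3$ | $2$ | $1,r$ | $2,\dots,r-1$ | $J_1$ |
| $A_r$ | $i$, with $3\le i\le r-2$ | $1,r$ | $2,r-1$ | $J_1$ |
| $B_r$, $D_r$ | $1$ | $2,\dots,r$ | $1$ | $1$ |
| $B_r$ | $r-1$ | – | $1$ | – |
| $B_r$ | $r$ † | $1$ | $2,\dots,r$ | |
| $C_r$ | $1$ † | $2,\dots,r$ | $1$ | |
| $C_3$ | $2$ | – | all | $1$ |
| $C_r$, $r\ge4$ | $2$ | – | $4,\dots,r$ | – |
| $C_r$, $r\ge4$ | $r-1$ | – | $1,2$ | $1$ |
| $C_r$ | $r$ | $1$ | $2$ | $2$ |
| $D_5$ | $5$ | $1,2$ | $3,4,5$ | $J_1$ |
| $D_6$ | $6$ | $1,2$ | $3,4,5$ | $3,5$ |
| $D_r$, $r\ge7$ | $r$ | $1,2$ | $3,4$ | $3$ |
| $E_6$ | $1$ | $2$ | $1,3,4,5,6$ | $J_1$ |
| $E_6$ | $2$ | – | $1,6$ | $J_1$ |
| $E_7$ | $1$ | – | $6,7$ | $7$ |
| $E_7$ | $7$ | $1$ | $2,\dots,6$ | $2,3$ |
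| $E_8$ | $8$ | – | $1$ | – |
| $F_4$ | $1$ | – | $4$ | $4$ |
| $F_4$ | $4$ | – | all | – |
| $G_2$ | $1$ † | – | all | |
| $G_2$ | $2$ | – | $1$ | $1$ |
| $A_r$ | $\{i,i+1\}$ | – | $1,r$ | $J_1$ |
| $A_r$, $r\ge3$ | $\{1,r\}$ | – | $2,\dots,r-1$ | $J_1$ |
| $B_r$, $C_r$, $r\ge3$ | $\{r-1,r\}$ | – | $1$ | – |
| $D_r$ | $\{r-1,r\}$ | – | $1$ | $1$ |
| $C_2$, $G_2$ | $\{1,2\}$ | – | all | – |

The two theorems are proved in §§3.3 and 3.4.

### 3.3. Proof of Theorem 3.2

The spaces $U_\lambda^\pm$ are irreducible $\mathfrak g^0$-modules. For $i\in I$, the central element $\mathsf S^i$ acts on them by $\lambda(\mathsf S^i)$ and $(w_0\lambda)(\mathsf S^i)$. Writing $\xi=\sum\xi_i$ with $\xi_i\in\mathfrak g_i^{-1}$, we find that
$$\Psi_\lambda\text{ is homogeneous in }\xi_i\text{ of degree }(\lambda-w_0\lambda)(\mathsf S^i)>0. \tag{3.2}$$

So if $|I|>1$, every $\mathcal Y_j$ contains $\mathcal C_o$. If $|I|=1$, then $\mathcal C_o$ is the only closed orbit and lies in every nonempty $\mathcal Y_j$, as in [KR]. Part (b) now follows from (3.1) and Theorem 3.1.

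Call a nonzero $\xi\in\mathfrak g^{-1}$ a *test vector* if it is not a line and $[\xi]$ lies in every $\mathcal Y_j$ that is not contained in $\mathcal C_o$. Suppose that a test vector exists, or that $\mathcal C_o=\mathbb P\mathfrak g^{-1}$. Then (3.1) and Theorem 3.1 show that $\mathcal Y_U\subset\mathcal C_o$ is equivalent to condition 1 of (c). We now compute $J_0$ and $J_1$, and check that this argument applies except on $\mathrm{OG}(2,\mathbb C^n)$, $n\ge8$.

In Steps 1–4, $I=\{i\}$. Exponents in a coordinate vector denote repetition.

**Step 1: $A_r/P_i$, $C_r/P_r$ and $D_r/P_r$.** Here $\xi$ is respectively a rectangular matrix of rank $s$, a symmetric matrix of rank $s$, or a skew matrix of rank $2s$. Its square is zero on the standard representation. Thus $\mathsf H_\xi$ is respectively
$$(1^s,0,\dots,0,(-1)^s),\qquad(1^s,0,\dots),\qquad(1^{2s},0,\dots).$$
This gives the following values.

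- For $A_r$: $m_j=\min(i,r+1-i,j,r+1-j)$ and $\omega_j(\mathsf H_\xi)=\min(s,m_j)$.
- For $C_r$: $m_j=j$ and $\omega_j(\mathsf H_\xi)=\min(s,m_j)$.
- For $D_r$ and $j\le r-2$: $m_j=j$ and $\omega_j(\mathsf H_\xi)=\min(2s,m_j)$.
- For the spin weights of $D_r$: $m_{r-1}=\lfloor\frac{r-1}2\rfloor$, $m_r=\lfloor\frac r2\rfloor$ and $\omega_j(\mathsf H_\xi)=\min(s,m_j)$.

The lines have $s=1$, and any element with $s=2$ is a test vector. The table entries follow.

**Step 2: the other classical cases.** Now $\mathsf E=\mathsf E^*=(1^i,0,\dots)$. The standard representation is $V^1\oplus V^0\oplus V^{-1}$, with $\dim V^1=i$, and $\mathfrak g^{-1}=\operatorname{Hom}(V^1,V^0)$. Put $c=\dim V^0$.

Say that $\xi$ has *type* $(s,t)$ if the bilinear form on $\xi(V^1)$ has rank $s$ and a radical of dimension $t$. The possible types satisfy $s+t\le i$ and $s+2t\le c$, with $s$ even in the symplectic case. There are $s$ Jordan blocks of size three and $2t$ of size two. Therefore
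$$\mathsf H_\xi=(2^s,1^{2t},0,\dots),$$
up to the sign of the last coordinate in type $D$. Lines have type $(0,1)$, except that they have type $(1,0)$ when $c=1$.

In this step we double the spin weights, which does not affect the criterion of Theorem 3.1. The $j$-th weight then takes the value $2\min(i,j)$ on $2\mathsf E$. On the types $(0,1)$, $(1,0)$, $(2,0)$ and $(0,2)$ it takes the values
$$\min(j,2),\qquad 2,\qquad 2\min(j,2),\qquad\min(j,4). \tag{3.3}$$
The one exception is type $(0,2)$ in $D_4$. It splits into two orbits, with values $(1,2,2,4)$ and $(1,2,4,2)$ for $j=1,\dots,4$.

Suppose first that $G$ is symplectic.

- If $i=1$, only lines occur.
- If $i\ge2$ and $c=2$, the only other type is $(2,0)$.
- If $i\ge2$ and $c\ge4$, every non-line has values at least $\min(j,4)$. So type $(0,2)$ gives a test vector.

In each case, comparing (3.3) with $2\min(i,j)$ gives the table.

Suppose next that $G$ is orthogonal. Then $\mathcal Y_1=\{s=0\}$.

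- If $c=1$, only lines occur. If $i=1$, the only other type is $(1,0)$. Both cases are read from (3.3).
- If $i\ge2$ and $c=3$, then $J_0=\emptyset$ and $\mathcal Y_1=\mathcal C_o$. Type $(1,0)$ lies in every other $\mathcal Y_j$, and gives a test vector.
- If $i\ge3$ and $c\ge4$, type $(0,2)$ lies in every $\mathcal Y_j$.

There remains $i=2$, $c\ge4$, which is $\mathrm{OG}(2,\mathbb C^n)$ with $n\ge8$. Type $(1,0)$ lies outside $\mathcal Y_j$ only for $j=1$, and every type with $s>0$ lies outside $\mathcal Y_1$. The remaining non-lines have type $(0,2)$. For $n\ge9$ they lie outside $\mathcal Y_j$ exactly when $j\ge4$. For $n=8$, one orbit lies outside only $\mathcal Y_3$, and the other outside only $\mathcal Y_4$. Hence $J_0=J_1=\emptyset$, and (3.1) gives conditions 2 and 3.

**Step 3: $G$ exceptional and $\alpha_i$ long.** The lines are exactly the elements of $\mathfrak g^{-1}$ in the minimal nilpotent orbit. Indeed, lines are conjugate to long root vectors. Conversely, let $\xi$ be minimal, and choose $Y\in\mathfrak h$ as in §2.2. Then $Y=\mathsf H^\beta$ for a long root $\beta$, and the $(-2)$-eigenspace of $Y$ is spanned by $x^{-\beta}$. Thus $\beta(\mathsf E)=1$ and $\omega_i(\mathsf H^\beta)=1$, so (2.1) applies.

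Let $\mathsf H_1$ be the diagram of the minimal orbit. Every other nonzero nilpotent orbit has the next-to-minimal orbit in its closure [Ca, §§13.1, 13.4]. That orbit has type $2A_1$ in $E_r$, and consists of the conjugates of short root vectors in $F_4$ and $G_2$. For $E_6,E_7,E_8,F_4,G_2$, its diagram $\mathsf H_2$ is respectively
$$\mathsf S^1+\mathsf S^6,\qquad \mathsf S^6,\qquad \mathsf S^1,\qquad \mathsf S^4,\qquad \mathsf S^1 .$$

This orbit meets $\mathfrak g^{-1}$. For $F_4$ and $G_2$, there is a short root of degree one. In $E_r$, every node is the first node of a subdiagram $D_k$ with $k\ge3$, where $D_3=A_3$. The roots $\varepsilon_1\pm\varepsilon_2$ of that subsystem are orthogonal and have degree one.

By (2.2) and semicontinuity, an element of $\mathfrak g^{-1}$ with diagram $\mathsf H_2$ is a test vector. Consequently
$$J_0=\{j\mid\omega_j(\mathsf H_1)=m_j\},\qquad J_0\cup J_1=\{j\mid\omega_j(\mathsf H_2)=m_j\}.$$
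The plates of [Bo] give these values.

| $G$ | $\omega_j(\mathsf H_1)$ | $\omega_j(\mathsf H_2)$ | $i$ | $m_j$ |
|---|---|---|---|---|
| $E_6$ | 1,2,2,3,2,1 | 2,2,3,4,3,2 | 1 or 6 | 2,2,3,4,3,2 |
| | | | 2 | 2,4,4,6,4,2 |
| $E_7$ | 2,2,3,4,3,2,1 | 2,3,4,6,5,4,2 | 1 | 4,4,6,8,6,4,2 |
| | | | 7 | 2,3,4,6,5,4,3 |
| $E_8$ | 2,3,4,6,5,4,3,2 | 4,5,7,10,8,6,4,2 | 8 | 4,6,8,12,10,8,6,4 |
| $F_4$ | 2,3,2,1 | 2,4,3,2 | 1 | 4,6,4,2 |
| $G_2$ | 1,2 | 2,3 | 2 | 2,4 |

For every other long $\alpha_i$, the same plates give $m_j>\omega_j(\mathsf H_2)$ for all $j$.

**Step 4: $G$ exceptional and $\alpha_i$ short.** The lines now have diagram $\mathsf H_2$. On $G_2/P_1$ every horizontal direction is a line, and $\mathsf H_2=\mathsf E$. So every coupling vanishes identically.

For $F_4/P_3$ and $F_4/P_4$, the module $\mathfrak g^{-1}$ is respectively $\mathbb C^3\otimes\mathbb C^2$ and the spin module of $\mathfrak{so}_7$. In each case there are two orbits in $\mathbb P\mathfrak g^{-1}$.

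Write roots by their coefficients in the simple roots. The pairs $\{0110,0011\}$ and $\{1231,0001\}$, respectively, are short roots of degree one forming a simple system of type $A_2$. The sum of the two negative root vectors has diagram $2\mathsf H_2$, so it represents the open orbit. The values of $2\mathsf H_2$ are $(4,8,6,4)$. Those of $m_j$ are $(8,16,12,6)$ for $i=3$ and $(4,8,6,4)$ for $i=4$.

This finishes the maximal parabolics. It also shows that, among them, $\mathcal C_o=\mathbb P\mathfrak g^{-1}$ holds only in the daggered rows.

**Step 5: $|I|\ge2$.** By (3.2), $J_0=\emptyset$, and a vector with a vanishing component lies in every $\mathcal Y_j$. Some such vector is not a line, unless $I=\{i,i'\}$ and $G^0$ is transitive on both $\mathbb P\mathfrak g_i^{-1}$ and $\mathbb P\mathfrak g_{i'}^{-1}$.

Assume that we are in this last case. If $\mathcal Y_j\ne\mathcal C_o$, then by (3.2) it defines a nonempty closed $G^0$-stable subset of $\mathbb P\mathfrak g_i^{-1}\times\mathbb P\mathfrak g_{i'}^{-1}$. This subset contains the unique Borel-fixed point. Hence $\xi=x^{-\alpha_i}+x^{-\alpha_{i'}}$ is a test vector. Its neutral element is the sum of the positive coroots of the subsystem generated by $\alpha_i$ and $\alpha_{i'}$.

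Transitivity means that, after deleting either marked node, the component containing the other is a daggered pair. The possibilities are as follows.

| $G$ | $I$ | $\mathsf H_\xi$ | To be compared with |
|---|---|---|---|
| rank two | $\{1,2\}$ | $2\mathsf E$ | $2\mathsf E$ |
| $A_r$, $r\ge3$ | $\{i,i+1\}$ | $(2,0,\dots,0,-2)$ | $m_1=m_r=2$, other $m_j>2$ |
| $A_r$, $r\ge3$ | $\{1,r\}$ | $(1,1,0,\dots,0,-1,-1)$ | all $m_j=2$ |
| $B_r$ | $\{1,r\}$ | $(2,1,1,0,\dots)$ | $2\mathsf E=(4,2^{r-1})$ |
| $B_r$ | $\{r-1,r\}$ | $(4,2,0,\dots)$ | $2\mathsf E=(4^{r-1},2)$ |
| $C_r$ | $\{i,i+1\}$, $i\le r-2$ | $(2,2,0,\dots)$ | $2\mathsf E=(4^i,2,0,\dots)$ |
| $C_r$, $r\ge3$ | $\{r-1,r\}$ | $(3,1,0,\dots)$ | $2\mathsf E=(3^{r-1},1)$ |
| $D_r$ | $\{r-1,r\}$ | $(2,0,\dots)$ | $2\mathsf E=(2^{r-1},0)$ |
| $F_4$ | $\{2,3\}$ | $2\mathsf S^1+\mathsf S^4$, values $6,10,7,4$ | $m_j=14,28,20,10$ |
| $F_4$ | $\{3,4\}$ | $2\mathsf S^4$, values $4,8,6,4$ | $m_j=12,24,18,10$ |

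Theorem 3.1 gives the last five rows of Table 1. ∎

### 3.4. Proof of Theorem 3.3

Write $\Psi=\Psi_\lambda$ and $m=m(\lambda)$. The components of $\mathcal C_o$ are smooth and homogeneous. So the scheme defined by $\Psi$ is reduced if and only if
$$\ker d\Psi_x=[\mathfrak g^0,x] \tag{3.4}$$
at one point $[x]$ of each component.

Suppose $|I|=2$. By (3.2), condition (3.4) forces $\Psi$ to be bilinear, that is, $m=2$. Conversely, let $\Psi$ be bilinear, and let $x,y$ be nonzero vectors in the two summands. Then $d\Psi_x(y)=\Psi(x+y)\neq0$, so (3.4) holds. The weights with $m=2$ are those listed in $J_{\rm red}$.

Now let $I=\{i\}$. Let $\beta$ be the highest weight of $\mathfrak g^1$, and take $x=x^{-\beta}$. Call a root $\gamma$ of degree one *normal* if $\beta-\gamma$ is neither a root nor zero. The corresponding $x^{-\gamma}$ span a complement to $[\mathfrak g^0,x]$.

The space $U^+$ is killed by $\mathfrak g^1$. Hence, for a triple $\{\xi^+,Y,\xi\}$ as in §2.2 and a vector $u\in U^+$ of weight $\nu$,
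$$\xi^ku\ne0\iff k\le\nu(Y). \tag{3.5}$$
If $Y$ is dominant for $\mathfrak g^0$, the largest value of $\nu(Y)$ is $\lambda(Y)$. In particular, the additive function
$$\delta(\lambda)=m(\lambda)-\lambda(\mathsf H^\beta)$$
is nonnegative, and vanishes exactly when $\operatorname{supp}\lambda\subset J_0$.

If a normal root $\gamma$ is strongly orthogonal to $\beta$, then $d\Psi_x(x^{-\gamma})=m\,x^{m-1}x^{-\gamma}$. The two root $\mathfrak{sl}_2$'s commute, so
$$d\Psi_x(x^{-\gamma})\ne0\iff \nu(\mathsf H^\beta)\ge m-1\text{ and }\nu(\mathsf H^\gamma)\ge1\text{ for some weight }\nu\text{ of }U^+. \tag{3.6}$$
This requires $\delta(\lambda)=1$.

**Short $\alpha_i$.** On $C_r/P_2$ with $r\ge4$, take $\beta=\varepsilon_1+\varepsilon_3$ and $\gamma=\varepsilon_2+\varepsilon_4$. We have $\delta(\omega_j)=2$ for $j\in J_1$, so (3.4) fails.

On $C_r/P_{r-1}$ and $F_4/P_4$, take $(\beta,\gamma)=(\varepsilon_1+\varepsilon_r,\varepsilon_2-\varepsilon_r)$ and $(1231,0001)$, respectively. These are the simple roots of an $\mathfrak{sl}_3$. A vector $u\in U^+$ of weight $\nu$ generates an irreducible $\mathfrak{sl}_3$-module. Its lowest weight is $\nu-a(\beta+\gamma)$ for some $a$ with $2a\le m$.

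Therefore $\Psi(x+tx^{-\gamma})u$ vanishes unless $2a=m$, and in that case it is $t^a$ times a constant vector. So (3.4) forces $m=2$. This leaves only $C_r$ with $\lambda=\omega_1$. There the entries of $\Psi$ are the $2\times2$ minors of a $2\times(r-1)$ matrix, which define the Segre variety $\mathcal C_o$ as a scheme.

**Long $\alpha_i$.** Now $\beta$ is long. So $\gamma$ is normal if and only if $\gamma(\mathsf H^\beta)\le0$, and $\alpha_k(\mathsf H^\beta)\in\{0,1\}$ for $k\ne i$.

Call a normal root $\gamma$ *maximal* if no $\gamma+\alpha_k$ with $k\neq i$ is normal. The kernel of $d\Psi_x$ is stable under $\mathfrak h$ and under these $x^{-\alpha_k}$. Thus (3.4) holds if and only if $d\Psi_x(x^{-\gamma})\neq0$ for every maximal normal root $\gamma$.

Fix such a root. Since $\gamma\ne\beta$, some $\gamma+\alpha_k$ with $k\ne i$ is a root. For each such $k$, maximality gives
$$\gamma(\mathsf H^\beta)=0,\qquad\alpha_k(\mathsf H^\beta)=1. \tag{3.7}$$
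As $\beta$ is long, $\gamma$ is strongly orthogonal to it. By (3.6), $\delta(\lambda)=1$ is necessary.

On $B_r/P_{r-1}$ this leaves $\lambda=\omega_1$. Here (3.6) fails for $\beta=\varepsilon_1+\varepsilon_r$ and $\gamma=\varepsilon_2$, because the weights of $U^+$ are $\varepsilon_1,\dots,\varepsilon_{r-1}$.

In every other row, $\alpha_k(\mathsf H^\gamma)\ge-1$ for $k\neq i$. This could fail only for $\gamma$ short and $\alpha_k$ long. On $C_r/P_r$ and $G_2/P_2$ these $\alpha_k$ are all short. On $B_r/P_1$ and $F_4/P_1$ the only maximal normal roots are $\varepsilon_1-\varepsilon_2$ and $1122$, respectively, and both are long.

Together with (3.7), this shows that $Y=\mathsf H^\beta+\mathsf H^\gamma$ is dominant for $\mathfrak g^0$. Since $\omega_i(Y)\ge2$, the vector $x+x^{-\gamma}$ is not a line, by (2.1). It therefore lies outside $\mathcal Y_\lambda$, and (3.5) gives $\lambda(Y)=m$. If $\delta(\lambda)=1$, then $\lambda(\mathsf H^\gamma)=1$, and (3.6) holds with $\nu=\lambda$.

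In these rows, then, (3.4) is equivalent to $\delta(\lambda)=1$. In the Hermitian rows $\beta$ is the highest root, and $\delta(\omega_j)$ is read from Steps 1–3. In the exceptional adjoint rows $\mathsf H^\beta=\mathsf E-\mathsf H^{\alpha_i}$, so $\delta(\omega_j)=m_j/2$ for $j\ne i$. This yields $J_{\rm red}$. ∎

## 4. Construction of rational limiting mixed Hodge structures

### 4.1. Overview

Let $G$ be adjoint. We recall the rational form of [KR, §4.3]. Take a Chevalley basis. The *Mumford–Tate–Chevalley* (MTC) form $\mathfrak g_{\mathbb Q}$ is spanned by the $\mathbf i\mathsf H^\alpha$ together with
$$x^\alpha-x^{-\alpha},\ \ \mathbf i(x^\alpha+x^{-\alpha})\quad(\alpha(\mathsf E)\text{ even}),\qquad \mathbf i(x^\alpha-x^{-\alpha}),\ \ x^\alpha+x^{-\alpha}\quad(\alpha(\mathsf E)\text{ odd}).$$

**Theorem 4.1.** *For the MTC form, every horizontal $\mathrm{SL}_2^n$ is $G_{\mathbb R}$-conjugate to one whose triples, together with $\mathbf iZ$, lie in $\mathfrak g_{\mathbb Q}$. For this conjugate and $1\le j\le n$:*

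1. *$\sigma_j$ is a rational $j$-dimensional cone having $\sigma_{j-1}$ as a face;*
2. *$\exp(\mathbb C\sigma_j)\,o_j$ is a nilpotent orbit, and $o_j$ is defined over $\mathbb Q(\mathbf i)$;*
3. *the limiting mixed Hodge structure is split over $\mathbb Q$ by $Y_1+\dots+Y_j$.*

The construction of [KR, §4.8] is the case in which the triples are those of strongly orthogonal roots. Every polarizable boundary orbit is the orbit $\mathcal O_1$ of some horizontal $\mathrm{SL}_2$. Every strict polarized relation between two such orbits is the pair $(\mathcal O_1,\mathcal O_2)$ of some horizontal $\mathrm{SL}_2^2$ [KPR, §1]. Theorem 4.1 therefore realizes all of them over $\mathbb Q$.

**Theorem 4.2.** *Let $\mathfrak g_{\mathbb Q}$ be any rational form of $\mathfrak g_{\mathbb R}$, and let $\mathfrak s\subset\mathfrak g_{\mathbb Q}$ be the Lie algebra of a maximal $\mathbb Q$-split torus. A horizontal $\mathrm{SL}_2^n$ is $G_{\mathbb R}$-conjugate to one with rational triples if and only if $(Y_1,\dots,Y_n)$ is conjugate into $\mathfrak s_{\mathbb C}$ under the complex group $G$.*

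The next theorem shows that Theorem 4.1 does not extend to general nilpotent orbits. Fix $d\ge3$, and consider the period domain of weight $d$ Hodge structures on $(V,Q)$ with Hodge numbers $(1,2,\dots,2,1)$. Call a nilpotent orbit $(F;N_1,N_2)$ *dihedral* if its limiting mixed Hodge structure is Hodge–Tate and each $N_k$ has two Jordan blocks of size $d$. By the bijection of [KPR], this condition depends only on the polarizable orbits attached to the faces of the cone.

**Theorem 4.3.** *Let $\Bbbk\subset\mathbb R$ be a field. A dihedral nilpotent orbit with $(V,Q,N_1,N_2)$ defined over $\Bbbk$ exists if and only if $\cos(2\pi/d)\in\Bbbk$. Thus it always exists over $\mathbb R$, and exists over $\mathbb Q$ only for $d=3,4,6$.*

For $d=5$ the theorem concerns the split form of $\mathfrak{sp}_{10}$. This is the MTC form, since the proof of Theorem 4.1 shows that an MTC form has equal rational and real ranks.

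The model used below is the coinvariant algebra of a dihedral group. Its Hodge–Riemann relations are a special case of [EW], and we check them directly. The trigonometric obstruction is modeled on an argument of Muñoz, Occhetta and Solá Conde [MOS] for Fano manifolds with two $\mathbb P^1$-bundle structures.

### 4.2. Proofs

The following lemma iterates the usual one-variable density argument; compare [KP, §5.2].

**Lemma 4.4.** *Let $\mathfrak l_{\mathbb Q}$ be semisimple. Let $\{N_k^+,Y_k,N_k\}$ be commuting standard triples in $\mathfrak l_{\mathbb R}$, with every $Y_k$ rational. Then some element of the connected adjoint group of $\mathfrak l_{\mathbb R}$ fixes every $Y_k$ and carries all the triples into $\mathfrak l_{\mathbb Q}$.*

*Proof.* Suppose that the first $k-1$ triples are rational. Let $\mathfrak m$ be the common centralizer of these triples and of $Y_{k+1},\dots,Y_n$. It is defined over $\mathbb Q$ and contains the $k$-th triple. Its $Y_k$-eigenspaces $\mathfrak m_\ell$ are also defined over $\mathbb Q$.

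The representation theory of $\mathfrak{sl}_2$ gives $[\mathfrak m_0,N_k]=\mathfrak m_{-2}$. So the orbit of $N_k$ under the connected group with Lie algebra $\mathfrak m_{0,\mathbb R}$ is open in $\mathfrak m_{-2,\mathbb R}$, and contains a rational point.

Conjugate all the triples by an element taking $N_k$ to that point. This fixes the earlier triples and every $Y_j$. The new $N_k^+$ is the unique solution of the rational linear system $[Y_k,X]=2X$, $[X,N_k]=Y_k$, so it is rational. The lemma follows by induction. ∎

*Proof of Theorem 4.1.* We may assume $\mathsf E_0=\mathsf E$. The commuting elements $N_k-N_k^+$ lie in the Lie algebra of the compact group $R$, so we may conjugate them into $\mathfrak t$ by $R$. Each $\mathbf i(N_k-N_k^+)$ has integer eigenvalues. Hence the roots are integral on $2Z\in\mathfrak h$, and $\mathbf iZ\in\mathfrak g_{\mathbb Q}$.

Let $\mathfrak l$ be the derived algebra of the centralizer of $Z$. It is defined over $\mathbb Q$, is $\theta$-stable, and contains all the triples. Its real form has the compact Cartan subalgebra $\mathfrak t\cap\mathfrak l$.

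A real semisimple algebra with a compact Cartan subalgebra has a set $\Gamma$ of strongly orthogonal noncompact roots whose cardinality is its real rank [Su; Kn, Chapter VI and Appendix C]. Choose such a set for $\mathfrak l_{\mathbb R}$. Its roots have odd degree, not necessarily degree one. The elements
$$v^\gamma=x^\gamma+x^{-\gamma},\qquad\gamma\in\Gamma,$$
are rational and have integer eigenvalues. They form a basis of the Lie algebra $\mathfrak a$ of a maximal $\mathbb R$-split torus for $\mathfrak l_{\mathbb R}$.

The $Y_k$ commute and are diagonalizable over $\mathbb R$. We may therefore conjugate them into $\mathfrak a$ by the connected group with Lie algebra $\mathfrak l_{\mathbb R}$. This does not change $Z$.

The weights of $\mathfrak a$ on $\mathfrak g$ span $\mathfrak a^*$, and they are integral on the $v^\gamma$ and on the $Y_k$. Thus each $Y_k$ is a rational combination of the $v^\gamma$. Lemma 4.4, applied in $\mathfrak l$, now makes the triples rational while fixing $Z$. Assertions 1–3 follow from §2.3. ∎

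*Proof of Theorem 4.2.* Rational triples define a homomorphism $\mathrm{SL}_2^n\to G$ over $\mathbb Q$. The image of the diagonal torus is $\mathbb Q$-split. This proves necessity, since maximal $\mathbb Q$-split tori are conjugate.

Conversely, let $(Y_1',\dots,Y_n')$ be a complex conjugate of the tuple in $\mathfrak s_{\mathbb C}$. Each $Y'_k$ has integer eigenvalues, so it lies in $\mathfrak s$. Choose the Lie algebra $\mathfrak a\supset\mathfrak s_{\mathbb R}$ of a maximal $\mathbb R$-split torus, and conjugate the $Y_k$ into $\mathfrak a$ by $G_{\mathbb R}$.

Two $G$-conjugate elements of $\mathfrak a$ are conjugate under the restricted Weyl group $W_{\mathfrak a}$. Indeed, their dominant representatives in $\mathfrak a$ are dominant for a compatible ordering of the complex roots, and so coincide. Therefore $\mathbb R^n$ is the union of the finitely many subspaces
$$\Big\{t\ \Big|\ w\Big(\sum t_kY_k\Big)=\sum t_kY_k'\Big\},\qquad w\in W_{\mathfrak a}.$$
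One of them is all of $\mathbb R^n$. The corresponding $w$ has a representative in $G_{\mathbb R}$, which makes every $Y_k$ rational. Now apply Lemma 4.4. ∎

*Proof of Theorem 4.3.* **Necessity.** Put $A^p=\mathrm{Gr}^W_{2(d-p)}V$ for $0\le p\le d$. These $\Bbbk$-spaces have dimensions $1,2,\dots,2,1$, and $N_kA^p\subset A^{p+1}$. By the Deligne splitting, $N_k$ has the same Jordan type on $\bigoplus A^p$ as on $V$. Its two blocks start in degrees $0$ and $1$. So $N_k^d=0$, and $N_k$ is injective on $A^0$ and $A^1$.

Choose generators $e\in A^0$ and $e'\in A^d$, and define $c_k\in\Bbbk$ by $N_1^{d-k}N_2^ke=c_ke'$. Then $c_0=c_d=0$. Every $N=xN_1+yN_2$ with $x,y>0$ has weight filtration $W$, so it satisfies hard Lefschetz. In particular,
$$f(x,y)=\sum_k\binom dk c_kx^{d-k}y^k\ne0\qquad(x,y>0). \tag{4.1}$$

The vectors $N_1e$ and $N_2e$ are independent, since otherwise $N_1^de=0$ would force $f=0$. As $\dim A^2=2$, there is a relation among $N_1^2e$, $N_1N_2e$ and $N_2^2e$. Both outer coefficients are nonzero, by injectivity on $A^1$. Write the relation as
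$$(N_2-aN_1)(N_2-bN_1)e=0,\qquad a+b\in\Bbbk,\quad ab\in\Bbbk^\times.$$

This gives a second-order recurrence for the $c_k$, with $c_0=0$ and hence $c_1\ne0$. If $a=b$, then $c_d=c_1da^{d-1}\neq0$, which is impossible. So
$$c_k=c_1\frac{a^k-b^k}{a-b},\qquad a^d=b^d .$$

If $a$ and $b$ are real, we may assume $a=-b>0$. Then $aN_1+N_2$ kills the nonzero vector $(N_2-aN_1)e\in A^1$, contradicting hard Lefschetz.

Thus $b=\bar a$, and we may take $\vartheta=\arg a\in(0,\pi)$. It is a multiple of $\pi/d$, and $f$ is proportional to $\operatorname{Im}(x+ay)^d$. For $x,y>0$, the argument of $x+ay$ takes every value in $(0,\vartheta)$. So (4.1) forces $\vartheta=\pi/d$, and
$$2+2\cos(2\pi/d)=\frac{(a+b)^2}{ab}\in\Bbbk .$$

**Existence.** Let $a=1+\exp(2\pi\mathbf i/d)$. Its argument is $\pi/d$, and $\mathbb K=\Bbbk(a)$ is quadratic over $\Bbbk$. Set
$$A^0=\Bbbk,\qquad A^p=\mathbb K\quad(0<p<d),\qquad A^d=\mathbb K/\Bbbk,\qquad V=\bigoplus_pA^p .$$
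Let $N_1,N_2:A^p\to A^{p+1}$ be induced by multiplication by $1$ and by $a$, and let both vanish on $A^d$. Since $a^d$ is real, $N_k^d=0$. Also $N_k^{d-1}$ has rank two. So each $N_k$ has two blocks of size $d$.

Define $F^q=\bigoplus_{p\le d-q}A^p_{\mathbb C}$, and let $Q$ pair $A^p$ only with $A^{d-p}$, by
$$Q(u,u')=(-1)^p\,\frac{\operatorname{Im}(uu')}{\operatorname{Im}a}\in\Bbbk .$$
This form is nondegenerate and $(-1)^d$-symmetric. The $N_k$ are commuting $Q$-skew operators, and $Q(F^q,F^{d-q+1})=0$.

Extend scalars to $\mathbb R$. For $x,y>0$, the operator $N=xN_1+yN_2$ is multiplication by $z=x+ay$, and $\operatorname{Im}z^d>0$. So $N$ satisfies hard Lefschetz. Its primitive vectors are spanned by $1\in A^0$ and $u=z^{1-d}\in A^1$, and
$$Q(1,N^d1)=\frac{\operatorname{Im}z^d}{\operatorname{Im}a}>0,\qquad Q(u,N^{d-2}u)=-\frac{\operatorname{Im}z^{-d}}{\operatorname{Im}a}>0 .$$

Thus every such $N$ polarizes the same $\mathbb R$-split Hodge–Tate structure. For an $\mathbb R$-split polarized mixed Hodge structure, $\exp(\mathbf iN)F$ is a polarized Hodge structure [CKS, Lemma 3.12]. It follows that $\exp(z_1N_1+z_2N_2)F$ lies in the period domain whenever $\operatorname{Im}z_1>0$ and $\operatorname{Im}z_2>0$. So $(F;N_1,N_2)$ is a dihedral nilpotent orbit. ∎
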